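\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{examples}[definition]{Examples}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\prueba}{\noindent{\em Proof: }}
\newcommand{\QED}{\hfill$\square$}

\begin{document}
\title{{\bf THE EXISTENCE PROBLEM FOR ${\cal E}^1(M)$-DIRAC STRUCTURES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We prove that on an arbitrary manifold $M$, compact or not, every
maximally isotropic sub-bundle of ${\cal E}^1(M)$ is homotopic to an
${\cal E}^1(M)$-Dirac structure. We also prove that on an open manifold every
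maximally isotropic sub-bundle of $TM\oplus T^*M$ is homotopic to a Dirac
structure. Thus, in contrast with foliations, there is no topological
obstruction to integrability. As applications, we realize every class of
$KO^{-1}(M)$, for $M$ closed, by an ${\cal E}^1(M)$-Dirac structure, and we
find on each closed manifold of odd dimension infinitely many homotopy classes
in which precontact and locally conformal presymplectic leaves must occur
together.}
\end{abstract}

\section{Introduction}

Dirac structures provide a common framework for closed 2-forms, Poisson
bivectors and foliations \cite{Co}. A Dirac structure on $M$ is an algebraic
datum, a maximally isotropic sub-bundle of $TM\oplus T^*M$, which satisfies a
differential equation, closure under the Courant bracket. Wade \cite{Wa}
extended the notion to the bundle
${\cal E}^1(M)=(TM\times\R)\oplus(T^*M\times\R)$, so as to include Jacobi
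structures, 1-forms and locally conformal presymplectic (l.c.p.) structures.
These objects are also called Dirac--Jacobi structures \cite{Vi}. Iglesias and
Marrero \cite{IM} described their geometry: $M$ is divided into leaves of
varying dimension, each of them precontact or l.c.p., and $M\times\R$ inherits
a Dirac structure. Local normal forms were obtained later in \cite{BLM,Sc,Vi}.

The basic global question about a structure of this kind is whether every
algebraic datum can be deformed into a solution of the equation. It has a long
history for the geometries that ${\cal E}^1(M)$-Dirac structures unify. For
foliations the answer is negative, by Bott's vanishing theorem \cite{Bo}, and
Haefliger \cite{Ha} and Thurston \cite{Th} reduced the problem to homotopy
theory. For contact structures it is positive, by Gromov \cite{Gr} on open
manifolds and by Borman, Eliashberg and Murphy \cite{BEM} in general. Locally
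conformal symplectic structures were treated in \cite{EMu,BM}, and regular
Poisson structures on open manifolds in \cite{FF}.

These theorems concern structures of constant rank, which account for few
homotopy classes. A maximally isotropic sub-bundle is the same thing as an
orthogonal bundle automorphism (see \cite{Co,AM}), so it has a class in
$KO^{-1}(M)$, and constant rank forces this class to have order at most two.
To represent a class of infinite order, the leaves must change dimension along
a topologically essential set. A generic sub-bundle does degenerate in this
way, but its range drops by $k$ dimensions on a set of codimension $k(k-1)/2$.
For $k\geq4$ such a set is too small to contain the corresponding leaves. So
transversality arguments do not by themselves produce solutions, and
obstructions like Bott's could be expected. As far as we know, the problem has
not been studied without a restriction on the rank.

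Our aim is to show that there are no obstructions. {\em On any manifold, every
maximally isotropic sub-bundle of ${\cal E}^1(M)$ is homotopic to an
${\cal E}^1(M)$-Dirac structure} (Theorem \ref{main}). In addition, {\em on an
open manifold every maximally isotropic sub-bundle of $TM\oplus T^*M$ is
homotopic to a Dirac structure} (Theorem \ref{open}). The dichotomy of
\cite{IM} is essential: the first theorem becomes false if only precontact
leaves, or only l.c.p. leaves, are allowed (Corollary \ref{both}).

The proof stratifies $M$ by the dimension of the kernel of the sub-bundle,
instead of the dimension of its range. Where the kernel has dimension $k$, an
integrable structure is, up to a gauge transformation, the pull-back of a
Jacobi structure on a transversal of codimension $k$. Jacobi structures can be
cut off, because their conformal factor is allowed to vanish. The stratum has
codimension $k(k-1)/2\geq k-1$, so its cells fit into transversals, except for
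the top cells when $k\leq2$. For those we let the conformal factor decay along
the kernel. Several ingredients are borrowed. The flexibility comes from the
holonomic approximation theorems of Eliashberg and Mishachev \cite{EM}. The
cell-by-cell extension and the treatment of the top cells are modelled on
Thurston's method \cite{Th} and on Wilson's plugs \cite{Wi}. The stratification
is that of Miller \cite{Mi}. Cut-offs of Poisson structures, which are much more
restricted, were studied by Cavalcanti and M\u{a}rcu\c{t} \cite{CM}. We do not
settle the existence problem for ordinary Dirac structures on closed manifolds,
and we prove no parametric version.

Here is the plan of the paper. Section 2 collects the operations, the linear
algebra and the approximation theorems that we need. In Section 3 we extend an
integrable structure from the boundary of a disc to the disc (Theorem
\ref{cell}). In Section 4 we prove the existence theorems by descending
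induction on the dimension of the kernel. Section 5 contains the applications.

\section{${\cal E}^1(M)$-Dirac structures}

Unless otherwise stated, manifolds are smooth, connected and without boundary,
and $n=\dim M$. ``Near $X$'' means on an open neighbourhood of $X$. We put
$D=D_M=TM\times\R$ and $\one=(0,1)\in\Gamma(D)$, so that
${\cal E}^1(M)=D\oplus D^*$. We identify $D_x$ with $T_{(x,t)}(M\times\R)$ and
$\one$ with $\partial_t$.

\subsection{Definition and basic operations}

An {\em almost structure} is a sub-bundle $L\subset D\oplus D^*$ which is
maximally isotropic for the natural symmetric pairing. Homotopies are always
through almost structures. The {\em range} $\ran L$ is the projection of $L$ to
$D$, and the {\em kernel} is $\ker L=L\cap D$. Given a metric on $M$, and the
product metric on $D$, almost structures correspond bijectively to orthogonal
automorphisms $A$ of $D$ through
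\begin{equation}\label{cayley}
L=\{(u-Au)+(u+Au)^\flat \mid u\in D\}.
\end{equation}
Then $\ker L=\ker(1+A)$. In particular, the parity of $\dim\ker L$ is constant.

By \cite[Proposition 5.1]{IM}, $L$ is an ${\cal E}^1(M)$-Dirac structure if and
only if
\[
\tilde L_{(x,t)}=\{v+e^t\alpha\mid v+\alpha\in L_x\}
\]
is a Dirac structure on $M\times\R$. In this case we call $L$ {\em integrable}.
Integrability is a condition on the 1-jet of $L$. The standard operations on
Dirac structures give the following ones.

{\it a) Gauge transformations.} For $\beta\in\Gamma(\wedge^2D^*)$ put
$e^\beta L=\{v+\alpha+i_v\beta\mid v+\alpha\in L\}$. This is homotopic to $L$
and has the same range. For a 1-form $\eta$ on $M$ put
$\delta\eta=d\eta+dt\wedge\eta$. Since $e^t\delta\eta=d(e^t\eta)$, the operation
$e^{\delta\eta}$ preserves integrability.

{\it b) Pull-backs.} If $\Phi:D'\to D$ is a bundle map with
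${\rm im}\,\Phi+\ran L=D$, put
$\Phi^*L=\{v+\Phi^*\alpha\mid \Phi v+\alpha\in L\}$. A map $p:M'\to M$ and a
function $\sigma$ on $M'$ define $\Phi(X,c)=(p_*X,c+X(\sigma))$. Under the same
transversality condition we put
\[
(p,\sigma)^*L=\{v+e^\sigma\Phi^*\alpha\mid\Phi v+\alpha\in L\}.
\]
This corresponds to the pull-back of $\tilde L$ by
$(x,t)\mapsto(p(x),t+\sigma(x))$, so it is integrable if $L$ is. For $p={\rm id}$
it is a {\em conformal change}. If $p$ is the inclusion of a submanifold $S$ and
$\sigma=0$, we denote it by $L_S$.

{\it c) Cut-offs.} If $\ker L=0$, then $L$ is the graph of a section
$J=\Lambda+\one\wedge E$ of $\wedge^2D$, and it is integrable when $J$ is a
Jacobi structure. The conformal change by $\sigma=-\log f$ replaces $J$ by
\begin{equation}\label{cut}
J^f=f\Lambda+\one\wedge(fE+i_{df}\Lambda).
\end{equation}
This formula makes sense for every smooth $f\geq0$. If $J$ is Jacobi near the
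support of $f$, then $J^f$ is Jacobi on $\{f>0\}$, hence on the closure of this
set, hence everywhere.

The next lemma is a case of the normal form theorems of \cite{BLM,Sc}.

\begin{lemma}\label{normal}
Let $L$ be integrable, and let $S\subset M$ be a submanifold with trivial normal
bundle such that $D_S+\ran L=D$ along $S$. Then, near $S$,
\[
L=e^{\delta\eta}(p,\sigma)^*L_S ,
\]
where $p$ is a retraction onto $S$, and $\sigma$ and $\eta$ pull back to zero on
$S$.
\end{lemma}
\prueba By induction on the codimension we may assume that $S$ is a two-sided
hypersurface. Choose a section $(X,c)+\alpha$ of $L$ with $X$ transverse to $S$.
The flow of $X+c\,\partial_t$ gives a product neighbourhood of $S\times\R$ in
which this vector field is $\partial_z$, and the projection onto $S\times\R$ has
the form $(p,t+\sigma)$. By isotropy, $\alpha(\partial_z)=0$. Hence
$\gamma=\int_0^ze^t\alpha\,dz$ satisfies $i_{\partial_z}d\gamma=e^t\alpha$. The
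Dirac structure $e^{-d\gamma}\tilde L$ contains $\partial_z$, so it is the
pull-back of its restriction to $z=0$. Finally ${\cal L}_{\partial_t}\gamma=\gamma$,
so $d\gamma=d(e^t\eta)$ with $e^t\eta=i_{\partial_t}d\gamma$.\QED

\subsection{Adapted sub-bundles}

What follows is linear algebra, valid for any vector bundle in place of $D$.
We say that $L$ is {\em transverse} to a sub-bundle $T\subset D$ if
$\ran L+T=D$. Then
\[
L|T=\{v+\alpha_{|T}\mid v+\alpha\in L,\ v\in T\}
\]
is maximally isotropic in $T\oplus T^*$. We call $T$ {\em adapted} to $L$ if in
addition $\ker(L|T)=0$. This is equivalent to the open condition
$L\cap(T\oplus T^\circ)=0$, where $T^\circ$ is the annihilator. If $T\subset G$,
then $T$ is adapted to $L$ if and only if $L$ is transverse to $G$ and $T$ is
adapted to $L|G$.

\begin{lemma}\label{linear}
{\it i)} If $L$ is transverse to $T$, there are a projection $\Phi:D\to T$ and a
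form $\beta\in\Gamma(\wedge^2D^*)$ with $\beta_{|T}=0$ such that
$L=e^\beta\Phi^*(L|T)$. Such pairs $(\Phi,\beta)$ are the sections of an affine
bundle. Moreover, for any projection $\Phi$, any $\beta$ with $\beta_{|T}=0$ and
any maximally isotropic $L'\subset T\oplus T^*$, the structure $e^\beta\Phi^*L'$
is transverse to $T$ and restricts to $L'$.

{\it ii)} At any point, every complement of $\ker L$ is adapted to $L$.

{\it iii)} If $T$ is adapted to $L$, there is a section $b(L,T)$ of
$\wedge^2(D/T)^*$ such that $D\to D/T$ maps $\ker L$ isomorphically onto
$\ker b(L,T)$. For $\beta\in\Gamma(\wedge^2T^\circ)$, $T$ is adapted to
$e^\beta L$ and $b(e^\beta L,T)=b(L,T)+\beta$.
\end{lemma}
\prueba {\it i)} Choose a splitting of the epimorphism $L\to D/T$, with image
$\{w+\alpha_w\mid w\in W\}$, where $W$ is a complement of $T$. Let $\Phi$ be the
projection along $W$, and define $\beta$ by $\beta_{|T}=0$ and
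$i_w\beta=\alpha_w$. This is possible by isotropy. Then $e^{-\beta}L$ contains
$W$, so it equals $\Phi^*(L|T)$. In this way the pairs $(\Phi,\beta)$ correspond
bijectively to the splittings. The last assertion is immediate.

{\it ii)} If $v+\alpha\in L\cap(T\oplus T^\circ)$, then $\alpha$ annihilates $T$
and, by isotropy, $\ker L$. So $\alpha=0$ and $v\in T\cap\ker L=0$.

{\it iii)} The space $L\cap(D\oplus T^\circ)$ has dimension at least the corank
of $T$, and it injects into $D/T$. So it is isomorphic to $D/T$. For its elements
$v+\alpha$ put $i_{[v]}b(L,T)=\alpha$. All the assertions follow.\QED

Thus, if $T$ is adapted and has corank $k$, then $\dim\ker L\leq k$, with
equality exactly where $b(L,T)=0$. If moreover $\one\in T$, then $\one\notin L$.

\subsection{Examples}\label{examples}

{\bf 1.- Foliations.} Let $F\subset D$ be a sub-bundle which defines an
involutive distribution on $M\times\R$. Then $F\oplus F^\circ$ is integrable.
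This applies to every line sub-bundle.

{\bf 2.- Kernels of rank one.} The almost structures whose kernel is a given
line bundle $\ell$ are
\[
L(\ell,J)=\{v+\alpha\mid\alpha\in\ell^\circ,\ v\equiv i_\alpha J \bmod\ell\},
\qquad J\in\Gamma(\wedge^2(D/\ell)).
\]
By Example 1, $L(\ell,0)$ is integrable. Suppose that $L(\ell,J)$ is integrable
and $\one\notin\ell$. Then $\ell$ projects to a line field on $M$. The proof of
Lemma \ref{normal}, with $\alpha=0$, shows that in a flow box $B\times[-1,1]$
with coordinates $(y,z)$, after a conformal change, $\ell$ is spanned by
$\partial_z$ and $J$ is a Jacobi structure on $B$. Hence, if $g\geq0$ is constant
along the flow lines, $L(\ell,J^g)$ is well defined and integrable.

{\bf 3.- Isolated points with $\one\in L$.} By (\ref{cayley}), $\one\in L$ means
$A\one=-\one$. On $\R^m$, $m\geq1$, put $Y=\sum_{i\geq2}x_i\partial_i$ and
consider the integrable structures
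\[
\begin{array}{lll}
F\oplus F^\circ, & F=\langle\one\pm x_1\partial_1+Y\rangle; &\\
e^{\delta\eta}(F\oplus F^\circ), & F=\langle\partial_1,\one+Y\rangle, &
\eta=\mp x_1dx_1 .
\end{array}
\]
At the origin their kernels have dimensions one and two, and in both cases
$A\one=-\one-2(\pm x_1\partial_1+Y)$ to first order. So for each parity of the
kernel, and for each sign, there is an integrable germ for which $A\one$ crosses
$-\one$ transversally at the origin with that sign.

\subsection{Two approximation theorems}

We will use the following results of \cite{EM}.

{\bf (HA)} \cite[Theorem 3.1.1 and its relative form]{EM}. Let $P\subset M$ be a
polyhedron of positive codimension, and let $F$ be a section, near $P$, of the
bundle of 1-jets of sections of a fibre bundle. There are an arbitrarily
$C^0$-small diffeotopy $h_s$ of $M$ and a section, defined near $h_1(P)$, whose
1-jet is arbitrarily close to $F$ there. If $F$ is already the 1-jet of a section
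near a subpolyhedron, then $h_s$ can be taken to be the identity, and $F$ can be
left unchanged, near that subpolyhedron.

{\bf (TH)} \cite[Theorem 4.4.1]{EM}. Let $V\subset M$ be a submanifold of
positive codimension, $K\subset V$ a polyhedron of positive codimension, and
$H_s\subset TM_{|V}$ a homotopy of sub-bundles with $H_0=TV$. After a $C^0$-small
diffeotopy of $K$ in $V$, there is a $C^0$-small isotopy in $M$ of a
neighbourhood of $K$ in $V$ whose tangent planes at time $s$ are arbitrarily
close to $H_s$.

\section{Extension of integrable structures over discs}

\begin{definition}
A {\em $k$-flag} for an almost structure $L$ is a pair of sub-bundles
$T\subset G$ of $D$ such that $\one\in G$, $T$ is adapted to $L$, and $G/T$ has
rank $k$. It is {\em strict} if $\one\in T$.
\end{definition}

For Theorem \ref{main} only $G=D$ is needed. The case where $G$ has corank one
will give Theorem \ref{open}. This Section is devoted to the following result.

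\begin{theorem}\label{cell}
Let $L$ be an almost structure on an $n$-manifold $N$, with a strict $k$-flag
$T\subset G$, where $G$ has corank $e$. Let $\Delta\subset N$ be an embedded
closed $j$-disc such that $L$ is integrable near $\partial\Delta$, and let $O$ be
an open neighbourhood of $\inte\Delta$. Suppose that
\[
\mbox{(a) }\ j\leq n-e-k,\qquad\mbox{or}\qquad
\mbox{(b) }\ j=n-e-k+1\ \mbox{ and }\ k\geq1 .
\]
Then there are a diffeotopy $h_s$ and a homotopy $L_s$ of $L$, with $k$-flags
$T_s\subset G_s$ starting at $T\subset G$, all compactly supported in $O$, such
that $L_1$ is integrable near $h_1(\Delta)$. In case (a) all the flags are
strict.
\end{theorem}

The proof rests on two lemmas. The first one is a substitute for the cut-off
(\ref{cut}) when the kernel is a line.

\begin{lemma}\label{walls}
Let $\Delta$ be a closed disc in a manifold $V$ of the same dimension. Let
$L=L(\ell,J)$ be an almost structure on $V$ with $\one\notin\ell$, integrable
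near $\partial\Delta$. Then there is a homotopy, compactly supported in
$\inte\Delta$ and through almost structures with kernel of rank one, from $L$ to
a structure which is integrable near $\Delta$.
\end{lemma}
\prueba Let $Z\subset\inte\Delta$ be a sphere parallel to $\partial\Delta$ such
that $L$ is integrable near the shell between them. We will make $J$ vanish near
$Z$, preserving integrability on the shell.

{\it Step 1: a discontinuous cut-off.} Choose finitely many flow boxes
$B_i\times[z_i^-,z_i^+]$, inside the part of $\inte\Delta$ where $L$ is
integrable, and functions $0\leq b_i\leq1$ with compact support in $\inte B_i$,
such that the open set
\[
U=\bigcup_i\ \inte\{b_i=1\}\times(z_i^-,z_i^+)
\]
contains $Z$ and the end discs $B_i\times\{z_i^\pm\}$ are pairwise disjoint. To
obtain disjointness, cover $Z$ by the cores of finitely many flow boxes and treat
these one at a time. In such a box each flow line meets the end discs already
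chosen in a finite set. So the core can be covered by finitely many narrow
sub-boxes whose ends avoid those discs and lie at distinct levels of $z$.

Let $g_i$ be equal to $1-b_i$ on the $i$-th box and to $1$ elsewhere, and put
$g=\prod g_i$. Off the end discs, $g$ is smooth and constant along the flow
lines, and it vanishes on $U$. By Example 2 of Section \ref{examples},
$L(\ell,J^g)$ is integrable off the end discs wherever $L$ is.

{\it Step 2: removal of the jumps.} Surround the end discs by disjoint thin flow
boxes $B\times[-1,1]$, with the end disc inside $\inte B\times\{0\}$. After a
conformal change, $\ell=\langle\partial_z\rangle$ in such a box, and $J^g$ is
given by a Jacobi structure $J_-$ on $B$ for $z<0$ and by another one, $J_+$, for
$z>0$. They agree outside a compact subset of $\inte B$. If the box is thin
enough, every flow segment in it which meets $Z$ lies in $U$. Then $J_\pm=0$ near
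the corresponding point of $B$.

Choose a smooth function $a\geq0$ on $B$ whose zero set is compact in $\inte B$
and contains the support of $J_+-J_-$. Put
\[
\psi(y,z)=(z^2-\tfrac14)^2+a(y).
\]
Choose a function $\chi(y,z)$ with compact support in the interior of the box,
odd in $z$, non-negative for $z\leq0$, and equal to $1$ near
$\{a=0\}\times\{-\frac12\}$. Define
\[
\ell'=\langle\psi\,\partial_z-\chi\one\rangle,\qquad
\tau(y,z)=\int_{-1}^{-|z|}\frac{\chi}{\psi}(y,z')\,dz'\in[0,\infty],\qquad
f=e^{-\tau}.
\]
Then $\ell'$ is a line bundle, and $\ell'=\ell$ and $f=1$ near the boundary of
the box. The function $f$ vanishes exactly on $\{a=0,\ |z|\leq\frac12\}$. Off
this set $\tau$ is smooth and $\partial_z\tau=\chi/\psi$, because $\chi/\psi$ is
odd in $z$.

We claim that $f$ is smooth, and flat on its zero set. Put
$\mu=a(y)+\max(|z|-\frac12,0)^2$. On the path of integration $\psi\geq\mu/4$, so
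each derivative of $\tau$ is bounded by a constant times a power of $1/\mu$. For
small $\mu$, on the interval of length $\sqrt\mu$ ending at
$-\max(|z|,\frac12)$, we have $\chi=1$ and $\psi\leq{\rm const}\cdot\mu$. Hence
$\tau\geq c\,\mu^{-1/2}$ with $c>0$. So all the derivatives of $f$ tend to zero
with $\mu$, which proves the claim.

Regard $J_\pm$ as sections of $\wedge^2D$ independent of $z$. Let $J'$ be the
class modulo $\ell'$ of $J_-^f$ for $z\leq0$, and of $J_+^f$ for $z\geq0$. It is
smooth along $z=0$: there either $a>0$, and $J_-=J_+$ nearby, or $f$ is flat. On
$\{f>0\}$, the structure $L(\ell',J')$ is the conformal change of
$L(\ell,J_\pm)$ by $\tau$, so it is integrable. At the points of $\{f=0\}$ it has
the same 1-jet as $L(\ell',0)$. Thus it is integrable on the whole box, and it
agrees with $L(\ell,J^g)$ near the boundary of the box.

{\it Step 3.} We have obtained a smooth structure $L(\ell',J')$, integrable near
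the shell, equal to $L$ near $\partial\Delta$, and with $J'=0$ near $Z$. Replace
$J'$ by zero inside $Z$. The result is integrable near $\Delta$. The line bundles
$\langle(1-s+s\psi)\partial_z-s\chi\one\rangle$ join $\ell$ to $\ell'$. For a
fixed kernel the sections $J$ form a vector space. So the required homotopy
exists.\QED

\begin{lemma}\label{slice}
Let $V\subset N$ be an embedded open $r$-disc with $r<n$, let $K\subset V$ be a
compact submanifold of positive codimension, and let $H$ be a distribution of
rank $r$ near $V$. There is a diffeotopy $h_s$, supported arbitrarily near $K$,
such that the tangent planes of $V'=h_1(V)$ are arbitrarily close to $H$ along
$h_1(K)$, and the orthogonal projection $H\to TV'$ along $h_1(K)$ extends to an
isomorphism $H_{|V'}\to TV'$.
\end{lemma}
\prueba As $V$ is contractible and $r<n$, there is a homotopy of monomorphisms
$F_s:TV\to TN_{|V}$ from the inclusion to an isomorphism onto $H_{|V}$. Apply
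(TH) to $F_s(TV)$, and extend the resulting isotopies to $N$. The first of them
only moves $K$ inside $V$, so we may rename $K$ and call the second one $h_s$.
Along $K$, the differential $dh_s$ has image close to that of $F_s$. After
projection it therefore has the form $F_s\circ a_s$, where $a_s$ is a path of
automorphisms of $TV_{|K}$ with $a_0={\rm id}$. Thus the isomorphism
$TV\to h_1^*H$ obtained along $K$ by projecting $dh_1$ is homotopic to the
restriction of the isomorphism $TV\to H_{|V}\cong h_1^*H$ given by $F_1$. Hence
it extends to $V$.\QED

\medskip
\noindent{\it Proof of Theorem \ref{cell}:} We may assume that
$O\cap\partial\Delta=\emptyset$. Let $K\subset\inte\Delta$ be a sphere parallel
to $\partial\Delta$ such that $L$ is integrable near the shell between them, and
let $\Delta'$ be the disc bounded by $K$. (If $j=0$, then $K=\emptyset$ and
$\Delta'=\Delta$.) A homotopy defined near $\Delta'$ and constant near $K$ can be
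cut off so that it is compactly supported in $O$, constant near the shell, and
unchanged near $\Delta'$. We will do this without further mention. Sets moved by
a diffeotopy keep their names.

Put $r=n-e-k$ in case (a) and $r=j$ in case (b). Choose an embedded open $r$-disc
$V$ with $\Delta'\subset V\subset O$. On a contractible neighbourhood of $V$,
choose a sub-bundle $T^+$ of rank $r+1$ with $T\subset T^+\subset G$. Thus
$T^+=T$ in case (a), and $T$ has corank one in $T^+$ in case (b). Since
$\one\in T^+$, we have $T^+=H\times\R$ for a distribution $H$.

{\it Step 1: straightening near $K$.} We arrange that there is an isomorphism
$\iota:T^+_{|V}\to D_V$ with $\iota(\one)=\one$ such that, near $K$ in $V$,
$T^+=D_V$ and $\iota={\rm id}$. If $r=n$ this already holds. Otherwise apply
Lemma \ref{slice}, with support in the part of $O$ where $L$ is integrable. A
small rotation of $TN$, supported near $K$, then carries $H$ to $TV$ near $K$. We
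apply this rotation to $T$, $T^+$ and $G$, but not to $L$. Being adapted is an
open condition, so this is a homotopy of strict flags. The last assertion of the
lemma provides $\iota$.

{\it Step 2: integration on $V$.} Let $L^+$ be the image of $L|T^+$ under
$\iota$. It is an almost structure on $V$. Near $K$ it equals $L_V$, so it is
integrable there. The sub-bundle $\iota(T)$ contains $\one$ and is adapted to
$L^+$.

In case (a), $L^+$ is the graph of some $J$. Take $f\geq0$ equal to $1$ near $K$
and supported in the set where $J$ is Jacobi, and join $J$ to $J^f$ linearly. In
case (b), Lemma \ref{linear} {\it iii)} shows that $\ker L^+$ is a line bundle
which does not contain $\one$, and we apply Lemma \ref{walls} to $\Delta'$. In
both cases we obtain a homotopy $L^+_s$, constant near $K$, such that $L_1^+$ is
integrable near $\Delta'$. Choose complements $T'_s$ of $\ker L_s^+$, constant
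near $K$, with $T'_0=\iota(T)$. They are adapted by Lemma \ref{linear} {\it ii)}.
If $r=n$, the proof is finished. From now on $r<n$.

{\it Step 3: a formal pull-back.} A {\em datum} at $x\in N$ consists of a point
$p\in V$, a number $\sigma$, an epimorphism $\Phi:D_x\to(D_V)_p$ with
$\Phi(\one)=\one$, and a form $\beta\in\wedge^2D_x^*$. For a field of data $F$
and an almost structure $L'$ on $V$, put
\[
F^*L'=\{v+e^\sigma\Phi^*\alpha+i_v\beta\mid\Phi v+\alpha\in L'\}.
\]
The 1-jet of a triple $(p,\sigma,\eta)$, where $p$ is a submersion to $V$,
$\sigma$ is a function and $\eta$ is a 1-form, determines a datum with
$\beta=\delta\eta$. The 1-jets which determine a given datum form a non-empty
affine space. We call $F$ {\em holonomic} if it comes from such a triple. In that
case $F^*L'=e^{\delta\eta}(p,\sigma)^*L'$, which is integrable when $L'$ is.

By Lemma \ref{normal}, near $K$ we have $L=F^*L^+$ for a holonomic $F$ which
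satisfies, along $V$,
\begin{equation}\label{along}
p={\rm id},\qquad\sigma=0,\qquad\Phi_{|T^+}=\iota,\qquad\beta_{|T^+}=0 .
\end{equation}
By Lemma \ref{linear} {\it i)}, we can extend $F$ along $V$ so that (\ref{along})
and $L=F^*L^+$ hold along $V$. We then extend it to a neighbourhood of $\Delta'$
in $N$, without changing it near $K$. The structures $L$ and $F^*L^+$ agree along
$V$ and near $K$. So, after a small homotopy, $L=F^*L^+$ near $\Delta'$.

Now perform the homotopy $F^*L^+_s$, which is constant near $K$. Along $V$, the
sub-bundle $\iota^{-1}(T'_s)\subset T^+$ is adapted to $F^*L_s^+$, by Lemma
\ref{linear} {\it i)}. Extend it to a family $T_s\subset T^+$ which starts at $T$
and is constant near $K$. By openness, $T_s$ is adapted near $\Delta'$. In case
(a), $T_s=T$.

{\it Step 4: approximation.} The disc $\Delta'$ has positive codimension in $N$.
By (HA), after a small diffeotopy which is the identity near $K$, there is a
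holonomic $\hat F$ near $\Delta'$ which is arbitrarily close to $F$ and equal to
$F$ near $K$. The structure $\hat F^*L_1^+$ is integrable and is close to
$F^*L_1^+$. A last small homotopy, during which the flag stays adapted, joins the
two. The resulting structure is integrable near $\Delta'$ and near the
shell.\QED

\section{The existence theorems}

We now state our main results.

\begin{theorem}\label{main}
On any manifold $M$, every maximally isotropic sub-bundle $L$ of ${\cal E}^1(M)$
is homotopic to an ${\cal E}^1(M)$-Dirac structure. If $L$ is integrable near a
closed set $C_0$, and $\one\notin L$ on the frontier of $C_0$, the homotopy can
be chosen constant near $C_0$.
\end{theorem}

\begin{theorem}\label{open}
On a non-compact manifold $M$, every maximally isotropic sub-bundle of
$TM\oplus T^*M$ is homotopic to a Dirac structure.
\end{theorem}

We treat both in the following setting. Let $e\in\{0,1\}$ and $m=n-e\geq1$. Let
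$G\subset D$ be a sub-bundle of corank $e$ containing $\one$, and let $L$ be an
almost structure transverse to $G$. Let $P$ be a subcomplex, of dimension at most
$m$, of a smooth triangulation of $M$. Let $C_0$ be a closed set near which $L$
is integrable, with $\one\notin L|G$ on its frontier. A {\em move} consists of a
homotopy of the pair $(L,G)$ through such pairs, together with the replacement of
$P$ by its image under a diffeotopy, both constant near $C_0$.

For $k\geq-1$, we say that $(L,G,P)$ is {\em $k$-reduced} if $L$ is integrable
near the closed set
\[
E_k=C_0\cup\{x\in P\mid\dim\ker(L|G)_x>k\ \mbox{ or }\ \one\in(L|G)_x\}.
\]
In particular, $(-1)$-reduced means that $L$ is integrable near $C_0\cup P$. Two
lemmas lead to this situation.

\begin{lemma}\label{start}
After a move, $(L,G,P)$ is $m$-reduced.
\end{lemma}
\prueba Since $G$ has rank $m+1$, we only have to make $L$ integrable near the
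points of $P$ where $\one\in L|G$. By Lemma \ref{linear} {\it i)}, homotopies of
$L|G$ lift to homotopies of $L$. Let $A$ be the orthogonal automorphism of $G$
corresponding to $L|G$. The equation $A\one=-\one$ defines a submanifold
${\cal S}\subset O(m+1)$ of codimension $m$. It has trivial normal bundle and two
components, distinguished by the parity of the kernel. After a perturbation
supported away from $C_0$, the equation holds on $P\setminus C_0$ only on a
closed discrete set of points. Each of them is interior to an $m$-simplex, on
which $A$ is transverse to ${\cal S}$.

Near one of these points take coordinates $\R^m\times\R^e$, with
$P=\R^m\times\{0\}$. Apply to both $L$ and $G$ a path of automorphisms of $TM$
supported near the point, so that $G=T\R^m\times\R$ near the origin. Then $L|G$
along $P$ is an almost structure on $\R^m$. Two germs transverse to ${\cal S}$ at
the origin are homotopic through such germs if they meet the same component with
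the same sign. So our germ is homotopic in this way to one of the integrable
germs of Example 3 of Section \ref{examples}. Cutting off this homotopy in a
small ball creates no new solutions of $A\one=-\one$ on $P$.

Finally, near the origin and without changing $L|G$ along $P$, make $L|G$
independent of the coordinate in $\R^e$. Then move the pair $(\Phi,\beta)$ of
Lemma \ref{linear} {\it i)} linearly to the coordinate projection and zero. Now
$L$ is, near the origin, the pull-back of an integrable structure on
$\R^m$.\QED

\begin{lemma}\label{step}
If $(L,G,P)$ is $k$-reduced, with $k\geq0$, then after a move it is
$(k-1)$-reduced.
\end{lemma}
\prueba Choose a closed domain $C$ near which $L$ is integrable, with
$E_k\subset\inte C$, and with smooth boundary transverse to the simplices of $P$.
The set
\[
\Sigma=\{x\in P\setminus\inte C\mid\dim\ker(L|G)_x=k\}
\]
is closed. If it is empty, there is nothing to prove. Otherwise
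$\dim\ker(L|G)\equiv k\pmod 2$ everywhere.

{\it Step 1: a flag and a generic stratum.} Near $\Sigma$, the $k$ eigenvalues of
$A$ closest to $-1$ define a smooth sub-bundle $W\subset G$ which equals
$\ker(L|G)$ on $\Sigma$ and does not contain $\one$. Choose a complement $T$ of
$W$ in $G$ with $\one\in T$. By Lemma \ref{linear} {\it ii)}, $T\subset G$ is a
strict $k$-flag on an open neighbourhood $N$ of $\Sigma$. The section
\[
b=b(L|G,T)\in\Gamma(\wedge^2(G/T)^*)
\]
vanishes on $N\cap P\setminus\inte C$ exactly along $\Sigma$.

In what follows, ``supported in $N$'' means supported in a closed subset of $M$
contained in $N$. Let $b'$ be a perturbation of $b$, with $b'-b$ supported in
$N$, which is transverse to zero on the simplices of $P$ outside $\inte C$ and on
their intersections with $\partial C$. We do not change $L$. The zero set $X$ of
$b'$ in $N\cap P\setminus\inte C$ is a closed Whitney stratified subset of $M$.
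By \cite{Go} it has a triangulation with smoothly embedded open simplices, in
which $X\cap\partial C$ is a subcomplex. Its dimension satisfies
\begin{equation}\label{count}
\dim X\leq m-\frac{k(k-1)}{2}\leq
\begin{cases} m-k & \mbox{if } k=0 \mbox{ or } k\geq3,\\
m-k+1&\mbox{if } k=1,2.\end{cases}
\end{equation}

{\it Step 2: integration near $X$.} We proceed by induction on the dimension $j$
of the simplices of $X$. Suppose that the structure is integrable near the union
of $C$ and the $(j-1)$-skeleton. In each open $j$-simplex not contained in $C$,
choose a smooth closed disc $\Delta$ so large that the structure is integrable
near the complement of $\inte\Delta$ in the closed simplex. Choose a locally
finite family of disjoint open neighbourhoods $O\subset N\setminus C$ of the sets
$\inte\Delta$, each meeting the $j$-skeleton only in $\inte\Delta$. By
(\ref{count}), Theorem \ref{cell} applies in each $O$. Case (b) occurs only in
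the last dimension, so the flags are strict whenever the theorem is used.

In the end we obtain a diffeotopy $h_s$ and a homotopy $(L_s,T_s,G_s)$, supported
in $N\setminus C$, such that $L_1$ is integrable near the closed set
\[
Y=C\cup h_1(X).
\]
The flag $T_1\subset G_1$ is strict unless $k\in\{1,2\}$. Put $P_1=h_1(P)$.

{\it Step 3: control of the kernel.} Transport along the homotopy gives an
isomorphism $\wedge^2(G/T)^*\to\wedge^2(G_1/T_1)^*$ which covers $h_1$ and is
the identity outside a closed subset of $M$ contained in $N$. Let $b_1$ be the
image of $b'$. It has no zeros on $N\cap P_1\setminus Y$. The difference
$b_1-b(L_1|G_1,T_1)$ is supported in $N$. Choose
$\beta\in\Gamma(\wedge^2T_1^\circ)$, supported in $N$, whose restriction to $G_1$
is this difference, and extend it by zero to $M$. We claim that, for
$\gamma=\beta$ and at every point of $P_1\setminus Y$,
\begin{equation}\label{good}
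\dim\ker\big((e^\gamma L_1)|G_1\big)<k\qquad\mbox{and}\qquad
\one\notin(e^\gamma L_1)|G_1 .
\end{equation}
Outside $N$ nothing has changed, and (\ref{good}) holds by the definition of $C$
and $\Sigma$. In $N$, the first condition follows from Lemma \ref{linear}
{\it iii)}, as $b_1\neq0$. The second follows from the same lemma if the flag is
strict. If the flag is not strict, then $k\leq2$, and by parity a kernel of
dimension less than $k$ is zero. This proves the claim.

It remains to replace $\beta$ by a form which preserves integrability near $Y$.
Choose a closed domain $Q$ with smooth boundary such that $Y\subset\inte Q$ and
$L_1$ is integrable near $Q$. Every section of $\wedge^2D^*$ is obtained by
applying the formula for $\delta$ to a field of 1-jets of 1-forms. So, by (HA),
after a small isotopy of $Q$ there is a 1-form $\eta$ near $\partial Q$ with
$\delta\eta$ arbitrarily close to $\beta$ there. Cut $\eta$ off so that it is
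defined on $M$, is unchanged near $\partial Q$ and vanishes near $C$. Using a
partition of unity, choose $\gamma\in\Gamma(\wedge^2D^*)$ equal to $\delta\eta$
near $Q$ and close to $\beta$ on $M\setminus\inte Q$.

The structure $e^\gamma L_1$ is integrable near $Q$. It satisfies the open
conditions (\ref{good}) on $P_1\setminus\inte Q$. It is joined to $L_1$ by the
homotopy $e^{s\gamma}L_1$, which is constant near $C_0$ and does not change the
range. Thus $(e^\gamma L_1,G_1,P_1)$ is $(k-1)$-reduced.\QED

\medskip
\noindent{\it Proof of Theorem \ref{main}:} Take $e=0$, $G=D$ and $P=M$. Apply
Lemma \ref{start}, and then Lemma \ref{step} for $k=n,n-1,\ldots,0$.\QED

\medskip
\noindent{\it Proof of Theorem \ref{open}:} Let $L^0\subset TM\oplus T^*M$ be
maximally isotropic. If $n=1$, then $L^0$ is $TM$ or $T^*M$, and both are Dirac
structures. Let $n\geq2$. Since $M$ is open, it has a nowhere zero vector field
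$Z$. It also contains a subcomplex $P$ of dimension at most $n-1$ such that $M$
can be compressed, by an isotopy of embeddings, into any neighbourhood of $P$
\cite[Section 4.3]{EM}.

Write $TM=H\oplus\langle Z\rangle$ and put $G=H\times\R$. Let $I:TM\to G$ be the
isomorphism which is the identity on $H$ and sends $Z$ to $\one$. By Lemma
\ref{linear} {\it i)}, there is an almost structure $L$ transverse to $G$ with
$I^*L=L^0$. Apply Lemmas \ref{start} and \ref{step} with $e=1$ and
$C_0=\emptyset$. We obtain a homotopy $(L_s,G_s)$ such that $L_1$ is integrable
near a diffeotopic copy of $P$, which we still call $P$. Lift $G_s$ to a homotopy
of isomorphisms $I_s:TM\to G_s$ with $I_0=I$. Then $I_s^*L_s$ is a homotopy from
$L^0$ to $I_1^*L_1$.

Regard $I_1$ as a field of 1-jets of maps $M\to M\times\R$, over the map
$x\mapsto(x,0)$. These jets are transverse to the range of $\tilde L_1$. By (HA),
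after a further small diffeotopy of $P$, there is a map $g$ from a neighbourhood
$U$ of $P$ to $M\times\R$ whose 1-jet is close to $I_1$. Its image lies in the
region where $\tilde L_1$ is a Dirac structure, and it is transverse to the range
of $\tilde L_1$. So $g^*\tilde L_1$ is a Dirac structure on $U$. It is close to
$I_1^*L_1$, hence homotopic to $L^0_{|U}$. Its pull-back by an embedding $M\to U$
isotopic to the identity is a Dirac structure homotopic to $L^0$.\QED

\section{Homotopy classes and the leaves of the characteristic foliation}

In this Section $M$ is closed. By (\ref{cayley}), an almost structure $L$
determines an automorphism $A$ of $D$, and hence a class
$\kappa(L)\in KO^{-1}(M)$ which depends only on the homotopy class of $L$.

\begin{corollary}\label{KO}
Every element of $KO^{-1}(M)$ is the class of an ${\cal E}^1(M)$-Dirac structure.
If $\ran L$ or $\ker L$ has constant rank, then $2\kappa(L)=0$. In particular, if
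$H^{4i-1}(M;\mathbb{Q})\neq0$ for some $i$, there are infinitely many homotopy
classes of ${\cal E}^1(M)$-Dirac structures which contain no Jacobi, precontact,
l.c.p. or homogeneous Poisson structure.
\end{corollary}
\prueba An element of $KO^{-1}(M)$ is represented by an orthogonal automorphism
of a trivial bundle $D\oplus D'$. The spaces $O(n+1+q)/O(n+1)$ are $n$-connected,
so the automorphism can be deformed to one which is the identity on $D'$. Now
apply Theorem \ref{main}.

If one of the eigenspaces $\ker(1\mp A)$ has constant rank, then on its
orthogonal complement $A$ can be deformed to $\mp1$. So $A$ is homotopic to an
involution, and $2\kappa(L)=0$. The range has constant rank for precontact and
l.c.p. structures, and the kernel has constant rank for Jacobi and homogeneous
Poisson structures (see \cite[Section 2.3]{IM}). Finally,
$KO^{-1}(M)\otimes\mathbb{Q}\cong\bigoplus_iH^{4i-1}(M;\mathbb{Q})$.\QED

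Next we turn to the two types of leaves. By \cite[Theorem 4.2]{IM}, the leaf of
an ${\cal E}^1(M)$-Dirac structure $L$ through $x$ is precontact if
$\one\in\ran L_x$, and it is l.c.p. otherwise.

\begin{corollary}\label{both}
If $n$ is odd, there are infinitely many homotopy classes of
${\cal E}^1(M)$-Dirac structures in which every integrable member has both
precontact and l.c.p. leaves.
\end{corollary}
\prueba The sections $A\one$ and $\one$ of the unit sphere bundle of $D$ have a
difference class $d(L)$ in $H^n(M)$, with coefficients twisted by the
orientation. This group is $\mathbb{Z}$. Since $\chi(M)=0$, the sections $\one$
and $-\one$ are homotopic. So, if $d(L)\neq0$, there is a point where
$A\one=-\one$ and a point where $A\one=\one$. At the first one $\one\in L$, and
the leaf is precontact. At the second one $dt\in L$, so $dt$ annihilates
$\ran L$, and the leaf is l.c.p.

Now take $A=1$ outside a ball, and let $A$ be given in the ball by $q$ times the
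clutching map $S^n\to SO(n+1)$ of $TS^{n+1}$. Then $d(L)=\pm2q$, because
$\chi(S^{n+1})=2$. By Theorem \ref{main}, each of these classes contains an
integrable structure.\QED

\begin{examples}
{\rm {\bf 1.- Spheres.} The bundle $D$ of $S^n$ is trivial, so every homotopy
class of maps $S^n\to O(n+1)$ is represented by an ${\cal E}^1(S^n)$-Dirac
structure. On $S^3$ this gives, for each parity of the kernel, a family of
pairwise non-homotopic structures indexed by $\pi_3(SO(4))=\mathbb{Z}^2$.

{\bf 2.- Plane fields.} Let $F\subset TM$ be a distribution which violates Bott's
vanishing theorem, so that it is not homotopic to a foliation. Nevertheless, the
sub-bundle $F\oplus F^\circ$ of ${\cal E}^1(M)$ is homotopic to an
${\cal E}^1(M)$-Dirac structure. The sub-bundle $F\oplus F^\circ$ of
$TM\oplus T^*M$ is homotopic to a Dirac structure on every non-compact connected
open subset of $M$.

{\bf 3.- Dirac structures on $M\times\R$.} Every maximally isotropic sub-bundle
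of $T(M\times\R)\oplus T^*(M\times\R)$ is homotopic to some $\tilde L$. By
Theorem \ref{main}, the construction $L\mapsto\tilde L$ of \cite{IM} therefore
produces a Dirac structure in every homotopy class.}
\end{examples}

\end{document}
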